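\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\rr}{\mathbf r}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Poincar\'e cycles of balls for Axiom A diffeomorphisms:\\ analyticity and exceptional radii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the time of the $n$th return to a fixed set, under an equilibrium state of an Axiom A diffeomorphism. Chazottes and Leplaideur proved that its scaled cumulant generating function is analytic and strictly convex when the set is a union of Markov rectangles. We prove the same, on the whole interval where this function is finite, for every set with a thin boundary. This covers all balls with a given centre, for all H\"older potentials at once, except for a set of radii of Hausdorff dimension zero. The exception is optimal: for every compact set of dimension zero there is a system in which analyticity fails at each radius of that set. The proof rests on a renewal decomposition of orbit segments.
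\end{abstract}

\section{Introduction}

Let $f$ be a transformation with an ergodic invariant probability measure $\mu$, and let $\mu(A)>0$. Write $\rr_A^n(x)$ for the $n$th smallest integer $k\geq1$ such that $f^k(x)\in A$, and put $\mu_A=\mu(\cdot\cap A)/\mu(A)$. The differences $\rr_A^{n+1}-\rr_A^n$ are the Poincar\'e cycles of $A$. By Kac's formula and the ergodic theorem, $\rr_A^n/n$ tends to $1/\mu(A)$ almost surely. The large fluctuations around this value are governed by
\begin{equation}\label{psi}
\Psi(\alpha)=\lim_{n\to\infty}\frac1n\log\E_{\mu_A}\big[e^{\alpha\rr_A^n}\big],
\end{equation}
provided the limit exists.

Suppose that $f$ is an Axiom A diffeomorphism and that $\mu$ is the equilibrium state of a H\"older potential. When $A$ is a finite union of rectangles of a Markov partition, Chazottes and Leplaideur \cite{CL} showed that $\Psi$ exists, is analytic and is strictly convex on a half-line $]-\infty,\alpha_0[$. Their transfer operators are induced on $A$, so the Markov property of $A$ is essential.

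Leplaideur and Saussol \cite{LS} treated other sets by approximating them from inside and outside. They obtained the existence of $\Psi$ on a half-line, and large deviations, when no invariant measure charges $\partial A$. They checked this hypothesis for all but countably many concentric balls for automorphisms of the $2$-torus. They also obtained the existence of $\Psi$ near $0$ when $\partial A$ has small pressure. Their method gives neither differentiability of $\Psi$ nor its steepness at the end of the half-line, and they point out both limitations. In another direction, indicators of domains whose boundary is transverse to suitable cones are bounded multipliers on some anisotropic spaces \cite{Ba}, which allows perturbative arguments near $\alpha=0$.

The purpose of this article is to obtain the full conclusion of \cite{CL} for non-Markov sets, and especially for balls. One would like it to hold for every ball. We show that this is false, and we determine how large the set of bad radii can be: it always has Hausdorff dimension zero, and it can contain any compact set of dimension zero. The positive result requires no transversality and no restriction on the dimension or on the H\"older potential.

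Our key result (Theorem \ref{main}) is proved without inducing on $A$. To each instant of an orbit we attach the shortest window of symbols that decides whether the orbit is in $A$ at that instant. We switch these windows on or off at random and cut the orbit wherever no remaining window overlaps. The main estimate is that uncut pieces have strictly smaller pressure than the whole system. The random switching is borrowed from the Fortuin--Kasteleyn expansion \cite{FK}, and regeneration structures for chains with long memory are classical, see \cite{Be}. The inner and outer approximations, and the link between $\Psi$ and the pressure of $\varphi+t\one_A$, come from \cite{LS}. Our non-analytic examples are in the spirit of the singularities found by Dobrushin and Martirosyan \cite{DM} for many-body interactions.

\bigskip
{\it Outline of the article.} The results are stated in Section \ref{statements}. Section \ref{prep} relates return times to pressure and proves the main estimate. Theorem \ref{main} is proved in Section \ref{proof}, and its applications to balls and to large deviations in Section \ref{consequences}. The counterexamples are built in Section \ref{examples}.

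\section{Statement of results}\label{statements}

The standard facts used about Axiom A diffeomorphisms and Gibbs measures can be found in \cite{Bo}.

\bigskip
{\bf Assumptions.} The map $f$ is a $C^2$ Axiom A diffeomorphism of a compact Riemannian manifold, $\Omega$ is a topologically mixing basic set, and $\mu$ is the equilibrium state on $\Omega$ of a H\"older function $\varphi$. A Markov partition provides a mixing subshift of finite type $(\Sigma,\sigma)$ and a H\"older coding $\pi:\Sigma\to\Omega$. A \emph{Gibbs measure} is the equilibrium state of a H\"older function on $\Sigma$. We write $\wt\mu$ for that of $\wt\varphi=\varphi\circ\pi$.

The set $A\subset\Omega$ is Borel, with $0<\mu(A)<1$. We fix a Borel set $\wt A\subset\Sigma$ equal to $\pi^{-1}A$ up to a $\wt\mu$-null set. A \emph{$k$-cylinder} is obtained by prescribing the coordinates $x_{-k},\dots,x_k$. Let $D_k$ be the union of the $k$-cylinders that meet both $\wt A$ and its complement. Let $\Sigma'$ be the set of points whose orbit avoids the interior of $\wt A$, and put
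$$
\alpha_0=P_{top}(\wt\varphi,\Sigma)-P_{top}(\wt\varphi,\Sigma'),
$$
with $\alpha_0=+\infty$ if $\Sigma'$ is empty.

We say that $A$ has a \emph{thin boundary} if there is $\gamma>0$ such that $m(D_k)=O(e^{-\gamma k})$ for every Gibbs measure $m$. The implied constant may depend on $m$.

\begin{theorem}\label{main}
Suppose that $A$ has a thin boundary. Then $\alpha_0>0$, and the limit \eqref{psi} exists for every real $\alpha$. It is finite exactly when $\alpha<\alpha_0$. Moreover:

\noindent 1. $\Psi$ is analytic in a complex neighbourhood of $]-\infty,\alpha_0[$.

\noindent 2. $\Psi$ is strictly convex on $]-\infty,\alpha_0[$.

\noindent 3. $\Psi(\alpha)\to+\infty$ as $\alpha$ increases to $\alpha_0$.

If one only assumes that $\wt\mu(D_k)=O(e^{-\gamma k})$ for some $\gamma>0$, then $\Psi$ exists, is analytic and is strictly convex in a neighbourhood of $0$.
\end{theorem}

The next theorem shows that thin boundaries are the rule.

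\begin{theorem}[Balls]\label{balls}
Let $\rho:\Omega\to\R$ be H\"older, for instance the distance to a given point. For $\min\rho<r<\max\rho$ put $A_r=\{\rho<r\}$ and $\wt A_r=\pi^{-1}A_r$.

\noindent 1. There is a set $E$ of Hausdorff dimension zero, independent of $\varphi$, such that $A_r$ has a thin boundary for all $r\notin E$. Hence all the conclusions of Theorem \ref{main} hold for these radii and for every H\"older potential.

\noindent 2. For a given $\varphi$, the limit \eqref{psi} exists and is finite on $]-\infty,\alpha_0(A_r)[$ for all but countably many $r$.
\end{theorem}

\begin{theorem}[Large deviations]\label{LD}
If $A$ has a thin boundary, the laws of $\rr_A^n/n$ under $\mu_A$ satisfy the large deviation principle with the good rate function
$$I(v)=\sup_{\alpha<\alpha_0}\{\alpha v-\Psi(\alpha)\}.$$
The range of $\Psi'$ is an interval $]v_-,v_+[$ containing $1/\mu(A)$, and $v_+=+\infty$ if $\alpha_0$ is finite. For $1/\mu(A)<v<v_+$ one has $\frac1n\log\mu_A\{\rr_A^n\geq nv\}\to-I(v)$. For $v_-<v<1/\mu(A)$ one has $\frac1n\log\mu_A\{\rr_A^n\leq nv\}\to-I(v)$.
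\end{theorem}

Neither exceptional set in Theorem \ref{balls} can be removed, and the first one has the best possible size.

\begin{theorem}[Optimality]\label{optimal}
In both statements $\varphi=0$, the metric is smooth, and $A$ is the trace on $\Omega$ of an open ball, with $0<\mu(A)<1$.

\noindent 1. Let $E\subset\,]0,+\infty[$ be a compact set of Hausdorff dimension zero, and let $l\geq2$. There are a $C^l$ Axiom A diffeomorphism, a mixing basic set $\Omega$ and a point $p$ with the following property. For every $r\in E$ and $A=B(p,r)\cap\Omega$, the function $\Psi$ exists on $]-\infty,\alpha_0[$ but is not analytic at $0$.

\noindent 2. There are a $C^\infty$ Axiom A diffeomorphism, a mixing basic set and a ball for which the limit \eqref{psi} exists for no $\alpha<-\log4$, and $\rr_A^n/n$ satisfies no large deviation principle.
\end{theorem}

\noindent{\bf Remarks}

\begin{enumerate}
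\item For a union of Markov rectangles, take for $\wt A$ the corresponding union of $0$-cylinders. Then every $D_k$ is empty, and Theorem \ref{main} reduces to the main theorem of \cite{CL}, with the same $\alpha_0$. Mixing is needed for strict convexity, since the return time to a cyclic component of $\Omega$ is constant.

\item The hypothesis of the last assertion of Theorem \ref{main} holds if the $\eps$-neighbourhood of the boundary has $\mu$-measure $O(\eps^a)$ for some $a>0$. This is the hypothesis under which \cite[Proposition 1]{LS} gives large deviations near the mean. It covers every domain with piecewise $C^1$ boundary for a volume preserving Anosov diffeomorphism. No subexponential bound on $\wt\mu(D_k)$ can replace it, see the end of Section \ref{nonanalytic}.

\item In Theorem \ref{optimal}.1, no invariant measure charges the boundary of $A$ in $\Omega$. So analyticity does not follow from the main hypothesis of \cite{LS}.

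\item We do not determine the bad radii of any particular map, such as a toral automorphism. They may form a much smaller set than the general bound allows.
\end{enumerate}

\section{Preparatory lemmas}\label{prep}

\subsection{Notations}

In this section and the next we work in $\Sigma$ and drop the tildes. We assume that $A$ has non-empty interior, which is automatic if $\mu(D_k)\to0$. We write $P$ for the pressure, $m_\psi$ for the Gibbs measure of $\psi$, and $S_n$ for Birkhoff sums. After adding a constant and a coboundary, $P(\varphi)=0$ and $\varphi$ depends only on $x_0,x_1,\dots$.

Words are always admissible. For a word $w=w_0\dots w_{n-1}$, let $[w]$ be the set of points that read $w$ at positions $0,\dots,n-1$. The Gibbs property states that
\begin{equation}\label{gibbs}
m_\psi[w]\asymp e^{S_n\psi(x)-nP(\psi)}\qquad(x\in[w]),
\end{equation}
with constants depending only on $\psi$. It has the following standard consequence. For each Gibbs measure $m$ there are $K$ and $p$ such that, if $U\geq0$ depends on coordinates $\leq i$ and $V\geq0$ on coordinates $>i$, then
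\begin{equation}\label{mix}
\int UV\,dm\leq K\int U\,dm\int V\,dm .
\end{equation}
The reverse inequality holds with $K^{-1}$ if $V$ depends only on coordinates $>i+p$.

Let $A_k^-$ be the union of the $k$-cylinders contained in $A$, and let $A_k^+=A_k^-\cup D_k$. For $t\in\R$, let $g_k^-(x)$ and $g_k^+(x)$ be the minimum and the maximum of $t\one_A$ on the $k$-cylinder of $x$. Set
$$
\Lambda_k^\pm(t)=P(\varphi+g_k^\pm),\qquad\Lambda^\pm(t)=\lim_{k\to\infty}\Lambda_k^\pm(t).
$$
The limits are monotone, and $\Lambda^-\leq\Lambda^+$. Both functions are non-decreasing, $1$-Lipschitz and zero at $0$, and $\Lambda^+$ is convex. By \eqref{gibbs}, all limit points of $\frac1n\log\int e^{tS_n\one_A}d\mu$ lie in $[\Lambda^-(t),\Lambda^+(t)]$. When the two ends agree we call their common value $\Lambda(t)$. Jensen's inequality gives $\Lambda^+(t)\geq t\mu(A)$.

\subsection{From visits to returns}

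\begin{lemma}\label{alphazero}
We have $\lim_{t\to-\infty}\Lambda^+(t)=-\alpha_0<0$.
\end{lemma}

\begin{proof}
Entropy is upper semicontinuous on the compact set of invariant measures, and taking the maximum commutes with decreasing limits of upper semicontinuous functions. For $t<0$, $g_k^+$ decreases to $t\one_{\operatorname{int}A}$. Hence
$$
\Lambda^+(t)=\max_\nu\Big\{h_\nu+\int\varphi\,d\nu+t\nu(\operatorname{int}A)\Big\}.
$$
For the same reason, this decreases to $P_{top}(\varphi,\Sigma')$ as $t\to-\infty$. That number is negative because $\mu$ is the only equilibrium state and has full support.
\end{proof}

\begin{lemma}\label{inversion}
If $\Lambda^-(t)=\Lambda^+(t)>-\alpha_0$, then the limit \eqref{psi} exists at $\alpha=-\Lambda(t)$ and equals $-t$.
\end{lemma}

\begin{proof}
We may assume $t\neq0$. By convexity and Lemma \ref{alphazero}, $\Lambda^+$ is strictly increasing where it exceeds $-\alpha_0$. So $\alpha t<0$, and $\Lambda^+(t')<-\alpha$ for all $t'<t$.

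On $\{\rr_A^n=j\}$ we have $S_j\one_A\circ\sigma=n$. Therefore, for $t'<t$,
$$
\int e^{\alpha\rr_A^n}d\mu\leq e^{-t'n}\sum_{j\geq1}e^{\alpha j}\int e^{t'S_j\one_A}d\mu ,
$$
and the series converges. The upper limit in \eqref{psi} is thus at most $-t$.

For the lower bound, write $g_k^-=t\one_B$, where $B=A_k^-$ if $t>0$ and $B=A_k^+$ if $t<0$. In both cases $\alpha\rr_A^n\geq\alpha\rr_B^n$. Let $\nu=m_{\varphi+t\one_B}$ and $a_k=\nu(B)$. If $t'<t$ has the sign of $t$, the variational principle gives
$$(t-t')a_k\geq\Lambda_k^-(t)-\Lambda_k^-(t')\geq\Lambda_k^-(t)-\Lambda^+(t').$$
Hence $\liminf_k a_k>0$.

Fix a large $k$, a cylinder $C\subset A$ and $\eps>0$, and put $j=\lfloor n/a_k\rfloor$. By the ergodic theorem, for large $n$ the set
$$
\{x\in C:\ |\rr_B^n(x)-j|\leq\eps n,\ |S_j\one_B(x)-n|\leq\eps n\}
$$
has $\nu$-measure at least $\nu(C)/2$. It depends only on the coordinates between $-O(1)$ and $j+\eps n+O(1)$. By \eqref{gibbs}, its $\mu$-measure is at least $\exp(j\Lambda_k^-(t)-tn-O(\eps n))$. The lower limit in \eqref{psi} is therefore at least $(\alpha+\Lambda_k^-(t))/a_k-t$, which tends to $-t$ as $k\to\infty$.
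\end{proof}

\subsection{Windows}

Fix $t\in\R$ and $0<\kappa<\min(1,e^t)$, and put $q=\kappa/\max(1,e^t)$. Write $m_L=m_{\varphi+g_L^+}$. We shall use the following condition.

\medskip
\noindent$(\mathrm H_t)$\quad There is $\gamma>0$ such that, for every $L$, $m_L(D_k)=O(e^{-\gamma k})$ as $k\to\infty$.
\medskip

Let $w$ be a word of length $n$. A site $i\in[0,n-1]$ is \emph{decided} if, for some $k\leq\min(i,n-1-i)$, the function $\one_A$ is constant on the $k$-cylinder defined by $w_{i-k}\dots w_{i+k}$. The least such $k$ is the \emph{radius} of $i$, and $[i-k,i+k]$ is then its \emph{window}. We put $\omega_i=e^t$ if the constant is $1$, and $\omega_i=1$ otherwise. Let $Y_n(w)$ be the number of undecided sites, and set
$$
G_n(w)=\kappa^{Y_n(w)}\prod_{i\text{ decided}}\omega_i,\qquad G_n^+(w)=q^{-Y_n(w)}G_n(w).
$$
We also view these as functions of $x_0,\dots,x_{n-1}$.

If a site $i\in[L,n-1-L]$ is undecided, then $\sigma^i[w]\subset D_L$, and $g_L^+=\max(0,t)$ on $D_L$. Hence $\log G_n^+\leq S_ng_L^++2L|t|$. By \eqref{gibbs},
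\begin{equation}\label{domination}
G_n^+(w)\,\mu[w]\leq C_L\,e^{n\Lambda_L^+(t)}\,m_L[w].
\end{equation}

\begin{lemma}\label{equal}
Under $(\mathrm H_t)$ we have $\Lambda^-(t)=\Lambda^+(t)=\lim\frac1n\log\int G_n\,d\mu$. Moreover $\int G_n\,d\mu=O(e^{n\Lambda(t)})$.
\end{lemma}

\begin{proof}
For $L\geq n$ we have $\log G_n\leq S_ng_L^-\leq S_ng_L^+\leq\log G_n^+$. Apply the first inequality to many blocks of length $n$ separated by gaps of length $p$, and the last one to many adjacent blocks. By \eqref{mix} and its reverse,
\begin{equation}\label{subsuper}
\int G_n\,d\mu\leq Ke^{p|t|}e^{(n+p)\Lambda^-(t)},\qquad\int G_n^+\,d\mu\geq K^{-1}e^{n\Lambda^+(t)} .
\end{equation}
Let $\beta>0$, and choose $L$ with $\Lambda_L^+(t)<\Lambda^+(t)+\gamma\beta$. If $Y_n(w)>2\beta n+2$, some undecided site $i$ is at distance at least $\beta n$ from both ends, so $[w]\subset\sigma^{-i}D_{\lfloor\beta n\rfloor}$. By \eqref{domination} and $(\mathrm H_t)$, such words contribute
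$$O\big(ne^{n(\Lambda_L^+(t)-\gamma\beta)}\big)=o\big(e^{n\Lambda^+(t)}\big)$$
to $\int G_n^+d\mu$. Thus $\int G_n\,d\mu\geq\frac12q^{2\beta n+2}\int G_n^+d\mu$ for large $n$. Since $\beta$ is arbitrary, the lemma follows from \eqref{subsuper}.
\end{proof}

\subsection{The pressure of irreducible words}

A \emph{marked word} is a pair $(w,Q)$, where $Q$ is a set of decided sites of $w$. If $w$ has length $n$, its \emph{weight} is
$$
\kappa^{n-|Q|}\prod_{i\in Q}(\omega_i-\kappa).
$$
For a given $w$, these weights add up to $G_n(w)$. The marked word is \emph{irreducible} if every pair $\{i,i+1\}\subset[0,n-1]$ lies in the window of some site of $Q$. In particular, one-letter marked words are irreducible.

Cut a marked word between $i$ and $i+1$ whenever no such window contains both sites. This gives a bijection between marked words and admissible finite strings of irreducible marked words, and the weight of a string is the product of the weights of its pieces. Indeed, no window of a site of $Q$ is cut, and a site decided in a piece has the same window and the same $\omega_i$ in the whole word.

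Let $J_n(w)$ be the total weight of the irreducible pairs $(w,Q)$.

\begin{lemma}\label{gap}
Under $(\mathrm H_t)$ there are $C$ and $\vartheta<1$ such that
$$\int J_n\,d\mu\leq C\vartheta^ne^{n\Lambda(t)}\qquad(n\geq1).$$
When $t=0$ and $\kappa=1/2$, they depend only on $\mu$ and on the constants $c,\gamma$ in a bound $\mu(D_k)\leq ce^{-\gamma k}$.
\end{lemma}

\begin{proof}
Fix $L$ with $\Lambda_L^+(t)\leq\Lambda(t)+\gamma/60$. Let $m_L(D_k)\leq ce^{-\gamma k}$, and let $K$ be the constant in \eqref{mix} for $m_L$. Choose $N\geq1$ such that
$$
1+\sum_{k>N}Kce^{\gamma}e^{-\gamma k/2}\leq e^{\gamma/120}.
$$
Call a window \emph{long} if its radius exceeds $N$. Call $w$ \emph{crowded} if its long windows cover at least $n/2$ sites.

Any finite family of intervals has a disjoint subfamily covering half of its union: take a minimal subcover, order it, and keep either the odd or the even members. So a crowded word has disjoint long windows, with centres $i_h$ and radii $k_h$, such that $\sum(2k_h+1)\geq n/4$. Then $\sum k_h\geq n/12$ and $[w]\subset\bigcap_h\sigma^{-i_h}D_{k_h-1}$. By \eqref{mix}, the $m_L$-measure of this intersection is at most
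$$
\prod_hKce^{-\gamma(k_h-1)}\leq e^{-\gamma n/24}\prod_hKce^{\gamma}e^{-\gamma k_h/2}.
$$
Each site is either not a centre, or a centre with some radius $k>N$. Summing over all choices, the crowded words have total $m_L$-measure at most $e^{-\gamma n/24}e^{\gamma n/120}=e^{-\gamma n/30}$. Since $J_n\leq G_n^+$, \eqref{domination} shows that they contribute $O(e^{n(\Lambda(t)-\gamma/60)})$ to $\int J_n\,d\mu$.

Now let $w$ be uncrowded. The ratio $J_n(w)/G_n(w)$ is the probability that $(w,Q)$ is irreducible when each decided site $i$ is left out of $Q$ independently, with probability $\kappa/\omega_i\geq q$. At least $n/2-1$ sites $i\leq n-2$ lie in no long window. We can select at least $(n/2-1)/(2N+1)$ of them, at mutual distances greater than $2N$. If $Q$ misses $[i-N,i+N]$ for a selected $i$, there is a cut between $i$ and $i+1$. These events are independent, and each has probability at least $q^{2N+1}$. Hence
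$$
J_n(w)\leq(1-q^{2N+1})^{(n/2-1)/(2N+1)}\,G_n(w),
$$
and Lemma \ref{equal} completes the estimate.

When $t=0$ we have $m_L=\mu$, $G_n\leq G_n^+=1$ and $\Lambda_L^+(0)=0$. This gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

If $A$ has a thin boundary, $(\mathrm H_t)$ holds for every $t$, and we put $T=\R$. Suppose only that $\mu(D_k)=O(e^{-\gamma k})$. The oscillation of $g_L^+$ is at most $|t|$, so \eqref{gibbs} gives $m_L(D_k)=O(e^{(2|t|-\gamma)k})$. Then $(\mathrm H_t)$ holds on $T=\,]-\gamma/2,\gamma/2[$. In both cases $\Lambda$ is defined on $T$, by Lemma \ref{equal}.

\bigskip
\noindent{\bf Analyticity.}
We use the following form of the Ruelle--Perron--Frobenius theorem \cite[Section 2.4]{MU}. Let $\wh\Sigma$ be a one-sided Markov shift on a countable alphabet. Assume it is finitely primitive: any two letters can be joined by a word taken from a fixed finite set of words of equal length. Let $\Phi$ be a real function whose oscillation on cylinders of length $j\geq1$ decays exponentially in $j$, and such that $\sum_e\sup_{[e]}\exp\Phi<\infty$. Put
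$$
\wh P=\lim_{j\to\infty}\frac1j\log\wh Z_j,\qquad\wh Z_j=\sum_{e_1\dots e_j}\ \sup_{[e_1\dots e_j]}\exp(S_j\Phi) .
$$
Then $\exp\wh P$ is a simple eigenvalue of the transfer operator of $\Phi$ on bounded H\"older functions, and the rest of the spectrum lies in a smaller disc.

Fix $t_0\in T$ and $\kappa=\frac12\min(1,e^{t_0})$. Take as alphabet the irreducible marked words, and allow $(w',Q')$ to follow $(w,Q)$ when $ww'$ is admissible. This shift is finitely primitive, because $\Sigma$ is mixing and the alphabet contains all one-letter marked words.

For $\hat x\in\wh\Sigma$, let $x$ be the concatenation of its words, and let $e=(w,Q)$ be its first letter, with $w$ of length $n$. Split $Q$ into $Q_1$ and $Q_0$ according to whether $\one_A$ equals $1$ or $0$ at the site. Define
$$
\Phi_{u,s}(\hat x)=S_n\varphi(x)+(n-|Q|)\log\kappa+|Q_0|\log(1-\kappa)+u|Q_1|-sn .
$$
It has exponentially small oscillations because $\varphi$ is H\"older. Its transfer operator has the form $\sum_e\exp(u|Q_1|-sn)\,\mathcal L_e$. Here $\mathcal L_e$ does not depend on $(u,s)$, and by \eqref{gibbs} its norm is $O(\mu[w]\kappa^{n-|Q|}(1-\kappa)^{|Q_0|})$.

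Put $u(t)=\log(e^t-\kappa)$. By Lemma \ref{gap} and the bound $|Q_1|\leq n$, this series converges normally for complex $(u,s)$ near $(u(t_0),\Lambda(t_0))$. Perturbation theory for an isolated simple eigenvalue \cite{Ka} shows that the pressure $\wh P(u,s)$ of $\Phi_{u,s}$ is real-analytic near this point. Since $n\geq1$, we have $\partial_s\wh P\leq-1$.

The decomposition into irreducible pieces and \eqref{gibbs} give, for $u=u(t)$,
$$
\sum_{j\geq1}\wh Z_j\asymp\sum_{n\geq1}e^{-sn}\int G_n\,d\mu ,
$$
where $G_n$ is computed at $t$. By Lemma \ref{equal}, the right side converges if $s>\Lambda(t)$ and diverges if $s<\Lambda(t)$. So $\wh P(u(t),s)\leq0$ in the first case and $\wh P(u(t),s)\geq0$ in the second. By continuity,
\begin{equation}\label{renewal}
\wh P\big(u(t),\Lambda(t)\big)=0
\end{equation}
for $t$ near $t_0$. The implicit function theorem shows that $\Lambda$ is analytic at $t_0$.

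\bigskip
\noindent{\bf Strict convexity.}
Put $a=\mu(A)$. Since $\Lambda(t)\geq ta$, we have $\Lambda'(0)=a$. If $\Lambda$ is not strictly convex on $T$, analyticity forces $\Lambda(t)=ta$ throughout $T$. Fix $t>0$ in $T$. From $e^{tS_n\one_A}\leq q^{-Y_n}G_n$ and $\log y\leq y$ we get
$$
t\,(S_n\one_A-na)\leq Y_n\log(1/q)+e^{-n\Lambda(t)}G_n .
$$
The right side is non-negative. Its integral is bounded, by Lemma \ref{equal} and because $\int Y_n\,d\mu\leq2\sum_k\mu(D_k)$. The left side has mean zero, so $S_n\one_A-na$ is bounded in $L^1$.

For a large integer $N$ and $\theta=2\pi/N$, the real part of $\int e^{i\theta(S_n\one_A-na)}d\mu$ is therefore at least $1/2$ for all $n$. By the mean ergodic theorem, the unitary operator $h\mapsto e^{i\theta(\one_A-a)}\,h\circ\sigma$ of $L^2(\mu)$ has a non-zero fixed vector $h$. Its modulus is constant by ergodicity, and $h^N\circ\sigma=e^{2\pi ia}h^N$. As $0<a<1$, this contradicts the mixing of $\mu$.

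\bigskip
\noindent{\bf Conclusion.}
On $T$, the function $\Lambda$ is analytic, strictly convex and non-decreasing. Hence $\Lambda'>0$ and $\Lambda>-\alpha_0$ there. By Lemma \ref{inversion},
$$
\Psi(\alpha)=-\Lambda^{-1}(-\alpha)\qquad\text{for }\alpha\in-\Lambda(T).
$$
So $\Psi$ is real-analytic and strictly convex on this open interval, which contains $0$, and $\Psi'(0)=1/\mu(A)$. If $T=\R$, the interval is $]-\infty,\alpha_0[$ by Lemma \ref{alphazero}, and $\Psi$ tends to $+\infty$ at $\alpha_0$. By monotonicity in $\alpha$, the limit \eqref{psi} is $+\infty$ for $\alpha\geq\alpha_0$. This proves Theorem \ref{main}. \qed

\bigskip
Section \ref{examples} requires a uniform version in a special case.

\begin{lemma}\label{uniform}
Let $\mu$ be the uniform Bernoulli measure on a full shift. For every $c>0$ there is $\delta(c)>0$ with the following property. If $\mu(D_k)\leq c2^{-k}$ for all $k$, then $\Lambda$ is defined on $]-\delta(c),\delta(c)[$ and extends to a holomorphic function of modulus at most $1$ on the disc $|t|<\delta(c)$.
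\end{lemma}

\begin{proof}
Take $t_0=0$ and $\kappa=1/2$. All transitions are allowed and $\Phi_{u,s}$ depends only on the first letter. So \eqref{renewal} reads $Z(t,\Lambda(t))=1$, where
$$Z(t,s)=\sum_{n\geq1} e^{-sn}\int J_n\,d\mu.$$
The function $J_n$ is entire in $t$, and its modulus is at most $(1+2|e^t-1|)^n$ times its value at $t=0$. By Lemma \ref{gap}, $Z$ is holomorphic and bounded on a bidisc centred at $(0,0)$, whose size and bound depend only on $c$. Also $Z(0,0)=1$ and $\partial_sZ(0,0)\leq-1$. Cauchy's estimates and Rouch\'e's theorem give a holomorphic solution $s(t)$ of $Z(t,s)=1$, with $s(0)=0$ and $|s|\leq1$, on a disc whose radius $\delta(c)\leq\frac12\log2$ depends only on $c$. It agrees with $\Lambda$ near $0$, hence on the whole real diameter by analyticity.
\end{proof}

\section{Proofs of Theorems \ref{balls} and \ref{LD}}\label{consequences}

\noindent{\bf Proof of Theorem \ref{balls}.}
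We regard $\rho$ as a function on $\Sigma$. Its oscillation on $k$-cylinders is at most $\eps_k=Ce^{-\beta k}$, for some $C,\beta>0$. For the set $A_r$ we thus have $D_k\subset\{|\rho-r|\leq\eps_k\}$.

Let $\mathcal G$ be the countable family of Gibbs measures of locally constant potentials with rational values. For $m\in\mathcal G$ and $\gamma>0$, put
$$
E_k(m,\gamma)=\big\{r:\ m\{|\rho-r|\leq\eps_k\}>e^{-\gamma k}\big\}.
$$
A $3\eps_k$-separated subset of $E_k(m,\gamma)$ has at most $e^{\gamma k}$ points. So $E_k(m,\gamma)$ is covered by at most $e^{\gamma k}$ intervals of length $6\eps_k$, and $\limsup_kE_k(m,\gamma)$ has Hausdorff dimension at most $\gamma/\beta$. Consequently
$$
E=\bigcap_{j\geq1}\ \bigcup_{m\in\mathcal G}\ \limsup_{k\to\infty}E_k(m,1/j)
$$
has dimension zero. It does not depend on $\varphi$.

If $r\notin E$, there is one $\gamma>0$ such that $m(D_k)=O(e^{-\gamma k})$ for all $m\in\mathcal G$. Given a H\"older function $\psi$, choose a rational locally constant $\psi'$ with $\|\psi-\psi'\|_\infty\leq\gamma/8$. By \eqref{gibbs},
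$$m_\psi(D_k)=O\big(e^{\gamma k/2}m_{\psi'}(D_k)\big)=O(e^{-\gamma k/2}).$$
Hence $A_r$ has a thin boundary.

For the second part, index $\Lambda^\pm$ by $r$. If $r'<r$, then $(A_{r'})_k^+\subset(A_r)_k^-$ for large $k$. So $\Lambda_{r'}^+(t)\leq\Lambda_r^-(t)$ for $t>0$, and $\Lambda_r^+(t)\leq\Lambda_{r'}^-(t)$ for $t<0$. For fixed $t$, the intervals $]\Lambda_r^-(t),\Lambda_r^+(t)[$ are therefore pairwise disjoint, and only countably many are non-empty. Outside a countable set of radii, $\Lambda_r^-=\Lambda_r^+$ at all rational $t$, hence everywhere by continuity. Lemmas \ref{alphazero} and \ref{inversion} now apply. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{LD}.}
By Theorem \ref{main}, $\Psi$ is lower semicontinuous on $\R$, and it is differentiable on its domain $]-\infty,\alpha_0[$, which contains $0$. If $\alpha_0$ is finite, property 3 and convexity give $\Psi'\to+\infty$ at $\alpha_0$. These are the hypotheses of the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, which yields the large deviation principle. The two limits follow because $I$ is convex, vanishes at $\Psi'(0)=1/\mu(A)$, and is finite and continuous on $]v_-,v_+[$. \qed

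\section{Proof of Theorem \ref{optimal}}\label{examples}

We construct the examples on full shifts, with the uniform Bernoulli measure $\mu$, and then realise them as balls.

\subsection{Failure of analyticity}\label{nonanalytic}

After an affine change of the variable $r$, we may assume that $\emptyset\neq E\subset\,]0,1[$. Let $b\geq2$ be a power of $2$. Consider the full shift whose symbols are triples
$$
x_i=(\xi_i,y_i,d_i)\in\{-1,1\}\times\{0,1\}\times\{0,\dots,b-1\}.
$$
We call the three components the sign, the flag and the digit. A site $i$ is \emph{special} if $y_i=1$ and $y_{i+1}=0$. Its \emph{block} is the string $d_{i+1}d_{i+2}\dots$ of digits that precede the next flag equal to $1$; it may be infinite. Two special sites are never adjacent, and their blocks occupy disjoint sets of sites.

\bigskip
\noindent{\bf The function $\rho$.}
We choose covers $\mathcal I_1,\mathcal I_2,\dots$ of $E$ inductively, starting from $K_1=1$. Given $K_j$, put
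$$\delta_j=\min\big(1/j,\delta(2^{K_j})\big),\qquad\eta_j=\delta_j^3,$$
with $\delta(\cdot)$ as in Lemma \ref{uniform}. Since $E$ is compact and has dimension zero, it has a finite cover $\mathcal I_j$ by disjoint $b$-adic intervals $I=\,]a_I,a_I+b^{-k_I}]\subset\,]0,1]$ such that
$$
k_I\geq(K_j+1)/\eta_j,\qquad\sum_{I\in\mathcal I_j}b^{-\eta_jk_I}\leq1 .
$$
We say that these intervals have level $j$, and we let $K_{j+1}$ be the largest of their $k_I$.

Put $\ell_I=\lceil\eta_jk_I\rceil$. Then $K_j<\ell_I\leq k_I$ and $\ell_I\leq2\eta_jk_I$. Intervals of different levels have different values of $\ell_I$, and at most $b^\ell$ intervals have $\ell_I=\ell$. So we can attach to the intervals distinct strings $w_I$ of $2\ell_I$ digits, such that $w_I$ begins with the first $\ell_I$ digits of $a_I$.

Define $\rho(x)\in[0,1]$ as follows.
\begin{itemize}
\item If $0$ is not special, $\rho(x)=0$ when $\xi_0=1$, and $\rho(x)=1$ when $\xi_0=-1$.
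\item If $0$ is special with block $w_I$, then $\rho(x)=a_I$ when $\xi_1+\dots+\xi_{k_I}\geq0$, and $\rho(x)=a_I+b^{-k_I}$ otherwise.
\item If $0$ is special with any other block $d_1d_2\dots$, then $\rho(x)=\sum d_ib^{-i}$, the sum being taken over the block.
\end{itemize}
If $x$ and $x'$ agree on $[0,k]$, with $k\geq1$, then
\begin{equation}\label{holder}
|\rho(x)-\rho(x')|\leq b^{-\lfloor k/2\rfloor}.
\end{equation}
Indeed, this is clear if $0$ is not special. If it is special and some $y_i=1$ with $1\leq i\leq k$, the blocks coincide, and the values can differ only for a block $w_I$ with $k_I>k$. In the remaining case both blocks have length at least $k$. Both values then lie in the closed $b$-adic interval defined by $d_1\dots d_{\lfloor k/2\rfloor}$.

Fix $r\in E$ and let $A=\{\rho<r\}$. It is open, and $0<\mu(A)<1$. At a point of $D_k$, with $k\geq1$, the origin is special, and its block either has length at least $k$ or is some $w_I$ with $k_I>k$. The least length $\lambda_k$ of such blocks tends to infinity, and $S_n\one_{D_k}\leq1+n/\lambda_k$. It follows that no invariant measure charges $\partial A$, and that $\Lambda_k^+-\Lambda_k^-\leq|t|/\lambda_k$. So the function $\Lambda=\Lambda_A$ is defined on $\R$. By Lemma \ref{inversion}, $\Psi$ exists on $]-\infty,\alpha_0[$, and $\Psi(-\Lambda_A(t))=-t$ near $0$.

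Suppose that $\Psi$ is analytic at $0$. Since $\rr_A^n\geq n$, we have $\Psi'(0)\geq1$, so $\Lambda_A$ is analytic at $0$ as well. We shall derive a contradiction.

\bigskip
\noindent{\bf A comparison set.}
For each $h\geq1$, let $I_h\in\mathcal I_h$ be the interval that contains $r$, and write $k_h,\ell_h$ for its parameters. Let $C_h$ be the event that $0$ is special with block $w_{I_h}$, and put
$$W_h=C_h\cap\{\xi_1+\dots+\xi_{k_h}\geq0\}.$$
The sets $W_h$ are disjoint subsets of $A$. Fix a large $j$ and set
$$B=A\setminus\bigcup_{h\geq j}W_h.$$

On a block $w_I$ with $r\notin I$, membership in $A$ does not depend on the signs. Hence, if $k\geq K_j$ and $y_i=1$ for some $1\leq i\leq k$, then $\one_B(x)$ is determined by $x_0,\dots,x_k$. So $\mu(D_k(B))\leq2^{K_j-k}$ for all $k$. By Lemma \ref{uniform}, and because $\delta_j\to0$, for large $j$ the difference
$$F=\Lambda_A-\Lambda_B$$
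extends holomorphically to the disc $|t|<\delta_j$, with $|F|\leq2$.

For real $t$ with $|t|<\delta_j$, let $\nu_n$ be the probability measure proportional to $e^{tS_n\one_B}\mu$. Jensen's inequality gives
\begin{equation}\label{jensen}
F(t)\geq\liminf_{n\to\infty}\frac tn\sum_{i=0}^{n-1}\sum_{h\geq j}\nu_n(\sigma^{-i}W_h).
\end{equation}
The function $S_n\one_B$ is non-decreasing in each sign. It increases by at least $1$ when the sign of a non-special site $i\in[0,n-1]$ is raised. Consider the conditional mean under $\nu_n$ of a sign, given all other signs and all flags and digits. For $t>0$ it is non-negative. For $t<0$ it is non-positive, and it is at most $-\tanh(|t|/2)$ at the non-special sites of $[0,n-1]$. By averaging, the same bounds hold when only some of the other signs are given. Below, $c_1,c_2,c_3$ are positive constants that depend only on $b$.

Let $t>0$. Given the flags and digits, the signs stochastically dominate independent fair signs. So $\nu_n(\sigma^{-i}W_j)\geq\frac12\nu_n(\sigma^{-i}C_j)$. The event $\sigma^{-i}C_j$ can be produced by changing flags and digits in $[i,i+2\ell_j+1]$. Such a change affects membership in $B$ only at these sites, at $i-1$, and at the last site before $i$ with flag $1$. Thus $S_n\one_B$ changes by at most $2\ell_j+4$, and $\nu_n(\sigma^{-i}C_j)\geq e^{-c_1\ell_j}$. By \eqref{jensen},
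\begin{equation}\label{lower}
F(\delta_j/2)\geq\tfrac14\delta_j\exp(-2c_1\delta_j^3k_j).
\end{equation}

Let $t<0$. Then $F(t)\leq0$, since $B\subset A$. Among $k_h\geq2$ consecutive sites, at least $k_h/3$ are not special. The Azuma--Hoeffding inequality, applied conditionally on the flags and digits, gives
$$\nu_n(\sigma^{-i}W_h)\leq e^{-c_2t^2k_h}\qquad(0\leq i<n-k_h).$$
Because blocks are disjoint, the levels $h\geq h_0$ contribute at most $1+n/\ell_{h_0}$ to the double sum in \eqref{jensen}. Letting $n\to\infty$ and then $h_0\to\infty$, we obtain $|F(t)|\leq\sum_{h\geq j}e^{-c_2t^2k_h}$. The integers $k_h$ increase strictly, so
\begin{equation}\label{upper}
|F(t)|\leq c_3\delta_j^{-2}\exp(-c_2\delta_j^2k_j/16)\qquad\text{for }t\in[-\delta_j/2,-\delta_j/4].
\end{equation}

The two-constants theorem \cite[Section 4.3]{Ra} provides an absolute constant $\chi\in\,]0,1[$ with the following property. If a holomorphic function on a disc $|t|<\delta$ has modulus at most $2$, and at most $\eps$ on $[-\delta/2,-\delta/4]$, then its modulus at $\delta/2$ is at most $2\eps^\chi$. With \eqref{lower} and \eqref{upper}, this yields
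$$
\frac{\chi c_2}{16}\,\delta_j^2k_j\leq2c_1\delta_j^3k_j+O\big(\log(1/\delta_j)\big).
$$
Now $\delta_j\to0$ and $\delta_j^2k_j\geq1/\delta_j$, so this fails for large $j$. Hence $\Psi$ is not analytic at $0$.

We can also justify Remark 2. Let $(u_k)$ be positive and decreasing, with $\frac1k\log u_k\to0$. Take for $E$ a single point, and choose each $k_h$ so large that $4^{-\ell_h}\leq2^{-h}u_{k_h}$. Then
$$\mu(D_k)\leq2^{-k}+\sum_{h:\,k_h>k}4^{-\ell_h}=O(u_k),$$
and $\Psi$ is still not analytic at $0$.

\subsection{Failure of existence}\label{nonexistence}

Let $n_1=2$ and $n_{j+1}=n_j^3$. In the full shift on $\{0,1\}$, let $A$ be the open set of points for which the origin is one of the zeros of an occurrence of $1\,0^{n_j}1^{n_j}$, for some $j$. We call $j$ the level of the visit.

For $n=n_j-1$ we have $\mu_A\{\rr_A^n=n\}\geq2^{-2n_j-1}$.

For $n=n_j^2$, the $\mu$-probability of a visit of level greater than $j$ during $[1,2n]$ is at most $2n\sum_{h>j}n_h4^{-n_h}$. This is superexponentially small in $n$. In the absence of such a visit, each run of visits has length at most $n_j$ and is followed by at least as many non-visits. Then $\rr_A^n\geq2n-n_j$.

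For $\alpha<0$, the upper limit in \eqref{psi} is therefore at least $\alpha-\log4$, and the lower limit is at most $2\alpha$. They differ when $\alpha<-\log4$. A rate function would be finite at $1$, by the first estimate and the large deviation upper bound. The lower bound for the open set $]0,3/2[$ would then contradict the second estimate.

\subsection{Realisation by balls}

Let $f_1$ be Smale's horseshoe diffeomorphism of $S^2$, with horseshoe $\mathcal H$. There is $\lambda\in\,]0,1[$ such that two points of $\mathcal H$ whose codes differ somewhere in $[-k,k]$ are at distance at least a constant times $\lambda^k$. Let $f_2$ be a north--south diffeomorphism of $S^1$. On $M=(S^2)^d\times S^1$, the product $f_0=f_1\times\dots\times f_1\times f_2$ is a $C^\infty$ Axiom A diffeomorphism. Its basic set $\Omega_0=\mathcal H^d\times\{\text{sink}\}$ is conjugate to the full shift on $2^d$ symbols.

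For the first statement, choose $b\geq\lambda^{-2(l+1)}$ and $2^d=4b$. Undo the affine change of variable, so that $\rho$ takes its values in an interval $[r_0,r_1]$ with $r_0>0$. By \eqref{holder},
$$|\rho(z)-\rho(z')|=O\big(\operatorname{dist}(z,z')^{l+1}\big)\qquad\text{on }\mathcal H^d.$$
Whitney's extension theorem \cite{Wh}, applied with all derivatives equal to zero on $\mathcal H^d$, extends $\rho$ to a $C^l$ function on $(S^2)^d$.

For the second statement, take $d=1$. The set $A$ of Section \ref{nonexistence} is open in $\mathcal H$. So it is the trace on $\mathcal H$ of $\{\rho<1\}$, for some $C^\infty$ function $\rho$ with values in $[r_0,r_1]=[1/2,1]$.

In both cases, choose a chart $\R^{2d}\times\R$ of $M$ in which $\Omega_0\subset\{|z|\leq r_0/2\}\times\{0\}$. Let $p$ be the origin of the chart. Give $M$ a smooth metric that is Euclidean on the ball of radius $2r_1$ about $p$. The time-one map of a suitable compactly supported vertical vector field is a diffeomorphism $\Theta$ of $M$, as regular as $\rho$, such that
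$$
\Theta(z,0)=\Big(z,\sqrt{\rho(z)^2-|z|^2}\Big)\qquad\text{for }(z,0)\in\Omega_0 .
$$
Put $f=\Theta f_0\Theta^{-1}$ and $\Omega=\Theta(\Omega_0)$. On $\Omega$, the distance to $p$ is $\rho\circ\Theta^{-1}$, and the equilibrium state of $\varphi=0$ is the uniform Bernoulli measure. The sets of Sections \ref{nonanalytic} and \ref{nonexistence} are thus traces of balls centred at $p$. This proves Theorem \ref{optimal}. \qed

\end{document}
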